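\documentclass{moriond}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Photo}{}

\begin{document}
\vspace*{4cm}
\title{A self-calibrating $p_T$-ratio for the intrinsic transverse momentum of partons in Drell-Yan production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\address{}

\maketitle\abstracts{
Lepton momentum resolution imitates the intrinsic transverse momentum of partons in the Drell-Yan $p_T$ spectrum, however the spectrum is binned. We construct a ratio of a weighted $p_T$ moment to a moment of the measured $Z$ line shape in which the detector response cancels exactly. The only requirement on the response is that the two lepton momenta are rescaled by independent random factors with a common distribution, which can be arbitrary and unknown. We bound the statistical cost of the cancellation for a general spectrum at leading power. For a solvable spectrum of LHC-like shape, and any response with resolution up to $3.1\%$, the ratio retains more than $90\%$ of the information of an unbinned $p_T$ fit with exactly known response. Every two-bin $p_T$-ratio retains less than $82\%$, and needs the response as an input.
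}

The low transverse momentum region of Drell-Yan (DY) production supplies much of what is known about the transverse motion of partons. It enters fits of transverse momentum dependent (TMD) densities~\cite{Bubanja,TMD}, parton shower tunes~\cite{CMStune} and measurements of $\alpha_s$~\cite{alphas}. At the present precision, the fitted Gaussian width $q_s$ of the intrinsic $k_T$ depends strongly on the treatment of correlated experimental uncertainties and of photon radiation from the leptons~\cite{Favart}. The lepton momentum resolution is a particular concern, since it broadens the spectrum in the same way as $q_s$ does.

Two remedies have been proposed. Zhan, Yang, Liu, Han and Hautmann~\cite{Zhan1,Zhan2} use the ratio of the event counts in $p_T<p_s$ and $p_s<p_T<p_{T,\max}$. They find by simulation that, with a suitable $p_s$, its sensitivity is comparable to that of a fine-binned spectrum, also with a $3\%$ lepton resolution. This ratio must still be corrected with a model of the detector. The other remedy is to keep only the well-measured component of $p_T$~\cite{aT}, or only the lepton directions, as in the variable $\phi^*_\eta$~\cite{Boonekamp,Banfi}. No model of the momentum response is then needed, but more than half of the particle-level information is lost~\cite{Banfi}.

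In this article we construct a ratio $\cal R$ which uses both components of $p_T$ and needs no model of the response. The difference of the two lepton errors smears $p_T/m$, where $m$ is the dilepton mass, and their sum smears $m$. For independent errors, the Fourier transforms of the two smearings have the same modulus. The mass distribution of the same events therefore provides a denominator which cancels the response, including its offset, asymmetry and tails.

The outcome consists of three results. The cancellation, Eq.~(\ref{eq:identity}), holds for any production dynamics and to all powers of $p_T/m$. Its statistical cost is bounded in Eq.~(\ref{eq:bound}), at leading power, for a general spectrum. For the solvable spectrum of Eq.~(\ref{eq:spectrum}), $\cal R$ is more sensitive than either earlier method, as shown in Table~\ref{tab:eff}. All results are analytic, and no simulation or data analysis is involved.

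\begin{table}[h]
\caption{Statistical efficiency for $q_s^2$, Eq.~(\ref{eq:eff}), on the spectrum of Eq.~(\ref{eq:spectrum}). The bound marked $\dagger$ is for Gaussian errors in $\ln p$. The other bounds in that column hold for a response of any shape.}
\label{tab:eff}
\begin{center}
\begin{tabular}{lccc}
\hline
Observable & Response & Perfect & Resolution\\
 & needed & resolution & up to $3.1\%$\\
\hline
Unbinned $p_T$ spectrum & yes & $1$ & $1$\\
Two-bin ratio, any $p_s$ and $p_{T,\max}$ & yes & $<0.82$ & $<0.82$\\
Lepton directions ($\phi^*_\eta$), unbinned & no & $0.38$ & $<0.78^\dagger$\\
Self-calibrating ratio $\cal R$ & no & $>0.95$ & $>0.90$\\
\hline
\end{tabular}
\end{center}
\end{table}

Several ingredients are known. Calibrating a parametrized detector response on the $Z$ peak is standard practice~\cite{Bodek}. Estimating the Fourier or Mellin transform of an unknown error from auxiliary or repeated measurements is an established statistical method~\cite{Neumann,Delaigle}, and Ref.~\cite{Delaigle} uses a modulus for this purpose. We also draw on optimal observables~\cite{optimal} and Bessel weights~\cite{Boer}. The contribution of this work is the exact relation between the $p_T/m$ and mass measurements, and the proof that little sensitivity is lost by using it.

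To set up the observable, consider $pp\to Z/\gamma\to l^+l^-$ with massless leptons. Let $p_{1,2}$ be their transverse momenta, $\Delta\eta$ their rapidity difference and $2\psi=\pi-\Delta\phi$ their signed acoplanarity. We denote the two directions collectively by $\Omega$. With $M=M_Z$, define
\be
x=\frac M2\ln\frac{p_1}{p_2},\qquad z=M\ln\frac mM,\qquad q=M\,\frac{p_T(ll)}{m}.
\ee
Since $p_T^2(ll)=4p_1p_2[\sinh^2(x/M)+\sin^2\psi]$ and $m^2=4p_1p_2[\cosh^2(\Delta\eta/2)-\sin^2\psi]$, we have
\be
q^2=M^2\,\frac{\sinh^2(x/M)+\sin^2\psi}{\cosh^2(\Delta\eta/2)-\sin^2\psi}.
\label{eq:q}
\ee
Thus $q$ depends only on $x$ and $\Omega$.

The detector multiplies the four-momentum of lepton $i$ by $e^{\epsilon_i}$. We assume that $\epsilon_1$ and $\epsilon_2$ are independent of each other and of the event, and have a common distribution, which we call the response. The smearing of Refs.~\cite{Zhan1,Zhan2} is the case $e^{\epsilon}=1+g$, with $g$ Gaussian of width $0.03$. The event selection is taken to be independent of the errors, as is true of cuts on the directions. Cuts on measured momenta are discussed at the end. With $\xi_i=M\epsilon_i/2$ and primes for measured values,
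\be
x'=x+\xi_1-\xi_2,\qquad z'=z+\xi_1+\xi_2,\qquad \Omega'=\Omega .
\label{eq:shift}
\ee

Let $t=q_s^2$, and choose a bounded weight $w(x,\Omega)$, for instance a function of $q$. Two particle-level predictions are required:
\be
B_t(s)=\langle w(x+s,\Omega)\rangle_t=\int\nu_t(dk)\,e^{iks},\qquad L_t(k)=\langle e^{ikz}\rangle_t .
\ee
We take $w$ such that the measure $\nu_t$ defined here satisfies $\int|\nu_t|(dk)/|L_t(k)|<\infty$. With a bar for the average over the $N$ measured events, and $w'=w(x',\Omega)$, the ratio is
\be
{\cal R}(t)=\overline{w'}\Big/\int\nu_t(dk)\,\frac{\big|\,\overline{e^{ikz'}}\,\big|}{|L_t(k)|}\,.
\label{eq:R}
\ee
It contains no bins and no detector parameters. Our first result is that, at the true value of $t$ and for every response,
\be
\langle w'\rangle=\int\nu_t(dk)\,\frac{|\langle e^{ikz'}\rangle|}{|L_t(k)|}\,.
\label{eq:identity}
\ee
To prove it, put $\chi(k)=\langle e^{ik\xi}\rangle$. By Eq.~(\ref{eq:shift}) and independence,
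$$
\langle w'\rangle=\langle B_t(\xi_1-\xi_2)\rangle=\int\nu_t(dk)\,|\chi(k)|^2,\qquad
\langle e^{ikz'}\rangle=L_t(k)\,\chi(k)^2 ,
$$
and Eq.~(\ref{eq:identity}) follows from $|\chi^2|=|\chi|^2$. Hence $q_s$ is obtained by solving ${\cal R}(t)=1$. The condition $\langle w'\rangle\ne0$ can always be met by adding a constant to $w$. The same identity applies to any other parameter of the prediction. For weights that depend only on $\Omega$, $\nu_t$ is concentrated at $k=0$, so analyses of $\phi^*_\eta$ are included as a special case.

The response may also differ between rapidity regions of the detector. For events with leptons in regions $i$ and $j$, the mass distribution gives $d_{ij}=\langle e^{ikz'}\rangle_{ij}/L_{ij}=\chi_i\chi_j$. The numerator involves $\chi_i\chi_j^*$, which equals $d_{ij}d_{jj}^*/|d_{jj}|$, or zero where $d_{jj}=0$. With this expression in place of the modulus, the cancellation remains exact.

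We now turn to the sensitivity, for a common response. We work at leading power in $p_T/M$, $\Gamma_Z/M$ and $\epsilon$, in the following model. With $\sin\theta=1/\cosh(\Delta\eta/2)$, Eq.~(\ref{eq:q}) makes $q$ the length of the vector ${\bf q}=\sin\theta\,(x,M\psi)$, and $q=p_T(ll)$ at this accuracy. The vector ${\bf q}$ is isotropic. The variable $z$ has a Breit-Wigner distribution, so that $L(k)=e^{-\gamma|k|}$ with $\gamma=\Gamma_Z/2$. We take ${\bf q}$, $z$ and the pair of lepton rapidities to be mutually independent. Each parton carries a Gaussian intrinsic momentum of variance $q_s^2/2$ per component~\cite{Zhan2}. Therefore $W(b)=\langle J_0(bq)\rangle$ obeys $\partial_tW=-b^2W/2$.

Let $c=\sin\theta\,|\cos\varphi|$ with $\varphi$ uniform, and let $\sigma^2=\Var(\xi_1-\xi_2)=M^2\Var(\epsilon)/2$. The measured spectrum has the transform
\be
\langle J_0(bq')\rangle=W(b)D(b),\qquad D(b)=\langle|\chi(bc)|^2\rangle_c .
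\label{eq:D}
\ee
For small $\sigma$ we have $D\simeq1-\langle c^2\rangle\sigma^2b^2/2$. To first order in $\sigma^2$, resolution is thus indistinguishable from a shift
\be
\Delta q_s^2=\tfrac12\langle\sin^2\theta\rangle\,\sigma^2
\label{eq:degenerate}
\ee
in every observable built from the $p_T$ spectrum alone, whatever the binning. A $3\%$ resolution gives $\sigma^2/2=1.9$ GeV$^2$, to be compared with $q_s^2\approx1$ GeV$^2$~\cite{Bubanja}.

Let $f$ be the azimuthally averaged density of ${\bf q}'$. Its score is $S=\partial_t\ln f=\nabla^2f/(2f)$, and $I=\langle S^2\rangle$ is the Fisher information per event of the unbinned spectrum with known response. If linear error propagation gives a method the uncertainty $\delta t$ at large $N$, its efficiency is
\be
{\cal E}=\frac1{N I\,(\delta t)^2}.
\label{eq:eff}
\ee

Consider a weight $w(q)=\int_0^\infty db\,\omega(b)J_0(bq)$, with $\omega$ and $e^{\gamma b}\omega W$ integrable. We assume $\chi\neq0$ almost everywhere, which holds by analyticity for any response with exponentially bounded tails. Our second result is that $\cal R$ is asymptotically normal, with
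\be
N(\delta t)^2\le\frac{\Var(w')+V_\Gamma+V_\sigma}{(\partial_t\langle w'\rangle)^2},
\label{eq:bound}
\ee
where, in terms of $T(b)=\int_b^\infty|\omega W|\,db'$,
\be
V_\Gamma=0.582\,\gamma\int_0^\infty db\,e^{2\gamma b}\,T(b)^2,\qquad
V_\sigma=\Big(\frac{\sigma^2}2\int_0^\infty db\,b^2|\omega W|\Big)^2 .
\label{eq:V}
\ee
The term $\Var(w')$ would be present with a known response. The other two bound the cost of self-calibration.

The derivation starts by linearizing the modulus. Isotropy gives $B_t(s)=\int db\,\omega W\langle\cos(bcs)\rangle_c$. We may therefore fold $\nu$ onto $k\ge0$, where it is the image of $\omega W\,db$ under $k=bc$, averaged over $c$. Write $\chi=|\chi|e^{i\alpha}$, $\Phi=\langle e^{ikz'}\rangle$ and $\overline{e^{ikz'}}=\Phi+\delta\Phi$, so that $\langle|\delta\Phi|^2\rangle\le1/N$. The remainder $r=|\Phi+\delta\Phi|-{\rm Re}[e^{-2i\alpha}(\Phi+\delta\Phi)]$ satisfies
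$$
0\le r\le\min\Big(2|\delta\Phi|,\frac{|\delta\Phi|^2}{2|\Phi|}\Big),\qquad
\sqrt N\langle r\rangle\le\min\Big(2,\frac1{2\sqrt N|\Phi|}\Big).
$$
By dominated convergence, $\sqrt N\int|\nu|(dk)\,e^{\gamma k}\langle r\rangle\to0$. Up to terms of order $o(N^{-1/2})$, the denominator of $\cal R$ is then the sample mean of the bounded function
$$
h(z')=\int\nu(dk)\,e^{\gamma k}\cos[kz'-2\alpha(k)] .
$$
Its limiting value for a trial $t$ is $\int\nu_t(dk)|\chi|^2$, with slope $\partial_t\langle w'\rangle$. The central limit theorem gives $N(\delta t)^2=\Var(w'-h)/(\partial_t\langle w'\rangle)^2$.

At fixed $\xi_1,\xi_2$, the variables $w'$ and $h$ are independent. Hence
\be
\Var(w'-h)=\langle\Var(w'|\xi)\rangle+\langle\Var(h|\xi)\rangle+\Var\langle w'-h|\xi\rangle .
\label{eq:split}
\ee
The first term is at most $\Var(w')$. For the second, put $\beta_i=k\xi_i-\alpha(k)$ and $A_k=\beta_1+\beta_2$. Averaging over the Breit-Wigner distribution gives
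$$
e^{\gamma(k+k')}\,{\rm Cov}\big[\cos(kz+A_k),\cos(k'z+A_{k'})\big]
=\cos(A_k-A_{k'})\;\gamma\int_0^{\min(k,k')}\!d\kappa\,e^{2\gamma\kappa}.
$$
We bound the cosine by one, and then use Minkowski's inequality and $c\le1$:
\be
\Var(h|\xi)\le\gamma\int_0^\infty d\kappa\,e^{2\gamma\kappa}\langle T(\kappa/c)\rangle_c^2
\le\gamma\,\langle\sqrt c\,\rangle^2\int_0^\infty db\,e^{2\gamma b}\,T(b)^2 .
\label{eq:mink}
\ee
This is at most $V_\Gamma$, because $\langle\sqrt c\,\rangle^2\le\Gamma(3/4)^2/[\pi\Gamma(5/4)^2]<0.582$. For the third term,
$$
\langle w'-h|\xi\rangle=\int\nu(dk)\,[\cos(\beta_1-\beta_2)-\cos(\beta_1+\beta_2)]=2\int\nu(dk)\sin\beta_1\sin\beta_2 .
$$
The root mean square of $\sin\beta_1\sin\beta_2$ is $\langle\sin^2\beta_1\rangle\le1-\langle\cos\beta_1\rangle^2=1-|\chi|^2\le\sigma^2k^2/2$. Minkowski's inequality and $\langle c^2\rangle\le1/2$ bound this term by $V_\sigma$, which proves Eq.~(\ref{eq:bound}).

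The bound can be evaluated from the measured spectrum and an upper limit on $\sigma$. Let $X=\sigma^2b^2/2$. From $|\chi(k)|^2\ge\max(0,1-\sigma^2k^2/2)$ we get $D\ge1-X/2$. Since the density of $|\cos\varphi|$ is at least $2/\pi$, we also get $D\ge4/(3\pi\sqrt X)$ for $X\ge1$. Using the first bound for $X\le5/4$ and the second for $X\ge5/4$, we find for every response
\be
1/D(b)\le1+\tfrac12X+\tfrac23X^2 .
\label{eq:Dbound}
\ee
Together with Eq.~(\ref{eq:D}), this controls $W$ in Eq.~(\ref{eq:V}).

One consequence holds for any measured spectrum with $0<I<\infty$. Weights with bounded, compactly supported $\omega$ are dense among the radial functions in $L^2(f)$, by uniqueness of the Fourier transform. We may thus take $w$ arbitrarily close to $S$. For fixed $w$ we have $\partial_t\langle w'\rangle=\langle w'S\rangle$ and $V_\Gamma+V_\sigma=O(\gamma+\sigma^4)$. The attainable efficiency therefore tends to one as $\gamma,\sigma\to0$, uniformly in the shape of the response. A fixed binning, by contrast, always loses the variance of $S$ within the bins.

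To obtain numbers at the physical $Z$ width and a $3\%$ resolution, we take the measured spectrum to be
\be
f(q')=\frac{a}{2\pi(a^2+q'^2)^{3/2}},\qquad W(b)D(b)=e^{-ab},\qquad a=6\ {\rm GeV}.
\label{eq:spectrum}
\ee
This is a solvable parametrization of the shape at the working point, and an increase of $t$ acts on it by Gaussian convolution. Like the $Z$ spectrum at the LHC~\cite{ATLAS}, the corresponding $p_T$ distribution peaks near $4$ GeV and has a power tail. From now on we set $a=1$. Then $\gamma\le0.21$, and $\sigma\le1/3$ whenever the standard deviation of $\epsilon$ is at most $3.1\%$. The variable $\zeta=(1+q'^2)^{-1/2}$ is uniform on $(0,1)$, and
$$
S=\tfrac12(9\zeta^2-15\zeta^4),\qquad I=\tfrac{23}{35}.
$$

We choose the weight
\be
w'=5\zeta^5-3\zeta^3,\qquad \omega(b)=\tfrac13\,b\,(5b-4)\,e^{-b}.
\label{eq:w}
\ee
Integration over $\zeta$ gives $\langle w'\rangle=1/12$, $\Var(w')=2419/11088$ and $\partial_t\langle w'\rangle=-3/8$. Eq.~(\ref{eq:bound}) becomes
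\be
{\cal E}_{\cal R}\ge\frac{315/1472}{2419/11088+V_\Gamma+V_\sigma}.
\label{eq:ER}
\ee
By Eq.~(\ref{eq:Dbound}), $|\omega W|\le|u|$, where
\begin{align*}
u(b)&=\tfrac13\,b\,(5b-4)\,e^{-2b}\,(1+b^2/36+b^4/486),\\
U(b)\equiv\int_b^\infty u\,db'&=\frac{e^{-2b}}{2916}\,(345+690b+2634b^2+136b^3+95b^4+11b^5+5b^6).
\end{align*}
The function $u$ changes sign only at $b=0.8$. Thus $T\le U$ for $b\ge0.8$, and $T\le2U(0.8)-U$ for $b\le0.8$. The values $U(0)=0.11831$, $U(0.4)=0.16237$ and $U(0.8)=0.18668$ give $T<0.2551$ on $[0,0.4]$ and $T<0.2110$ on $[0.4,0.8]$. It follows that
$$
\int_0^{0.8}e^{0.42b}\,T^2db<0.0513,\qquad \int_{0.8}^\infty e^{0.42b}\,U^2db<0.0624,
$$
the second integrand being a polynomial times $e^{-3.58b}$. Also
$$
\int_0^\infty b^2|u|\,db\le2\int_0^\infty b\,U\,db+2(0.8)^2\,[U(0.8)-U(0)]<1.1571+0.0876<1.245 .
$$
Hence $V_\Gamma<0.0140$ and $V_\sigma<0.0048$, and Eq.~(\ref{eq:ER}) gives
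\be
{\cal E}_{\cal R}>0.90 .
\ee
If the resolution happens to be perfect, then $V_\sigma=0$ and $A_k=0$. In that case Eq.~(\ref{eq:mink}) holds with $T$ replaced by the signed integral $\int_b^\infty\omega W\,db'=(5b^2+b+\frac12)e^{-2b}/6$. This gives $V_\Gamma<0.0062$ and ${\cal E}_{\cal R}>0.95$.

We next evaluate the two-bin ratio on the same spectrum, granting it exact knowledge of the response. Let $\zeta_1=1-d$ and $\zeta_2=\rho\,\zeta_1$ correspond to $p_s$ and $p_{T,\max}$, with $0<d<1$ and $0\le\rho<1$. The bin probabilities are $P_L=1-\zeta_1$ and $P_H=\zeta_1-\zeta_2$, and the logarithm of the ratio has variance $(1/P_L+1/P_H)/N$. Moreover $\int_\zeta^1S\,d\zeta'=-\frac12(1-\zeta)G(\zeta)$, with $G=3\zeta^3(1+\zeta)$. Therefore
$$
4I{\cal E}_{\rm 2bin}=\frac{(1-\zeta_1)(1-\zeta_2)(G_1-G_2)^2}{\zeta_1-\zeta_2}
=F(d)\Big(1+\frac{d\,\rho}{1-\rho}\Big)\Big(1-\frac{G_2}{G_1}\Big)^2,
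$$
where $G_i=G(\zeta_i)$ and $F(d)=9d(1-d)^5(2-d)^2$. We have $G_2/G_1\ge\lambda\equiv\rho^3(1+\rho)/2$, and
$$
\frac1{(1-\lambda)^2}\ge1+\frac{2\lambda}{1-\lambda}\ge1+\frac{\rho^3}{(1-\rho)(1+\rho^2)}
\ge\frac1{1.05}\Big(1+\frac{\rho}{5(1-\rho)}\Big).
$$
The last step is equivalent to $16\rho^3+\rho^2-5\rho+1\ge0$. It holds because the minimum of this cubic for $\rho\ge0$, at $\rho=(\sqrt{241}-1)/48$, exceeds $0.02$. Thus $4I{\cal E}_{\rm 2bin}\le1.05\max(1,5d)F(d)$. The maximum of $F$ is $2.0518$, at $d=(15-\sqrt{161})/16$. The maximum of $5dF$ is $2.0449$, at $d=1-\sqrt5/3$. For all $p_s$ and $p_{T,\max}$ we conclude that
\be
{\cal E}_{\rm 2bin}<1.05\times2.052\times\tfrac{35}{92}<0.82 .
\ee
Without an upper cut the optimum is $p_s=3.6$ GeV, with efficiency $0.78$. The uncertainty is then $13\%$ above that of the unbinned fit, in line with the comparable sensitivity reported in Refs.~\cite{Zhan1,Zhan2}.

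It remains to compare with the lepton directions. In our model these depend on $t$ only through the component $y=M\psi\sin\theta$, whose density $f_1$ has Fourier transform $W(|b|)$. Their information is $I_\angle=\frac14\int dy\,(\partial_y^2f_1)^2/f_1$. With perfect resolution, $f_1=1/[\pi(1+y^2)]$, so $I_\angle=1/4$ and ${\cal E}_\angle=35/92=0.38$. The resulting ratio of uncertainties, $0.62$, is close to the value $0.65$ found in the Tevatron simulation of Ref.~\cite{Banfi}.

With finite resolution the true spectrum is narrower than the measured one, which favours the directions. We bound this effect for Gaussian $\epsilon$, and verify at the same time that Eq.~(\ref{eq:spectrum}) then arises from a non-negative true spectrum. Put $\tau=\sigma^2c^2\le1/9$, so that $D=\langle e^{-\tau b^2/2}\rangle_c\equiv e^{-\ell}$ and $W=e^{-b+\ell}$. Let $\langle\cdot\rangle_b$ be the average with weight $e^{-\tau b^2/2}/D$, and define $\mu_n=\langle(b\tau)^n\rangle_b$, $\mu=\mu_1$, $v=b\mu$ and $Y=b^2/18$. Differentiation gives
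$$
\partial_b\ell=\mu,\qquad \partial_b^2\ell\ge\mu^2-\mu_2,\qquad \partial_b^3\ell\le\mu_3 .
$$
Since $\langle\tau\rangle_b$ decreases with $b$ from a value of at most $1/18$,
$$
18\mu^2\le v\le2\ell\le Y,\qquad \mu_2\le v/9 .
$$
For $Y\ge1$, the bound $D\ge\frac2\pi\int_0^{\pi/2}e^{-Y\varphi^2}d\varphi$ gives $D^{-2}\le3.32\,Y$. We use this for $Y\ge1.75$, and $D^{-2}\le e^Y$ below, to obtain $D^{-2}\le1+Y+Y^2$ for all $b$. For $Y\le1$ we have $\mu_3\le b^3/(18\cdot81)$. For $Y\ge1$, the inequality $s^2e^{-s/2}\le16e^{-2}$ gives $\mu_3\le16e^{-2}/(18\,bD)$. In both cases $\mu_3<0.053$, whence $\mu<0.38$ and $\mu_2<0.15$. It follows that
\begin{align*}
-\partial_b^3W/W&\ge(1-\mu)\,[(1-\mu)^2+3\mu^2-0.45]-0.053>0,\\
e^b\,\partial_b^2W&\ge e^{v/2}\,[(1-\mu)^2+\mu^2-\min(v/9,\,0.15)]\ge e^{9\mu^2}(1-2\mu)>0.85 .
\end{align*}
In the second line, the middle expression increases with $v$ at fixed $\mu$. The last expression has its minimum on $[0,0.38]$ at $\mu=1/6$.

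We now use two standard criteria~\cite{Polya}. Let a continuous function of $b\ge0$ equal one at the origin and vanish at infinity. If it is convex, its even extension is a characteristic function on the line (P\'olya). If minus its derivative is convex, it is a radial characteristic function in the plane (Askey). By the first line above, $W$ is the transform of a probability distribution. By the second, applied to $W-0.85\,e^{-b}$, we have $f_1\ge0.85/[\pi(1+y^2)]$.

Next, $\partial_b(b^2W)=b(2-b+v)W$. The constraint $0\le v\le\min(b^2/18,\,0.38\,b)$ implies $(2-b+v)^2\le(2-b)^2+0.15$. Plancherel's theorem then gives
\begin{align*}
0.85\times4I_\angle&\le\int_0^\infty db\,\big\{(b^2W)^2+[\partial_b(b^2W)]^2\big\}\\
&\le\int_0^\infty db\,b^2e^{-2b}(1+Y+Y^2)(2b^2-4b+4.15)<1.734 .
\end{align*}
Hence ${\cal E}_\angle<0.78$, which completes Table~\ref{tab:eff}.

For an application to data, two further effects need to be quantified. The first is that $\cal R$ relies on the particle-level line shape. An error $\delta\gamma$ changes the denominator by $\delta\gamma\int\nu(dk)\,k|\chi|^2$ at first order. For the weight of Eq.~(\ref{eq:w}), we have $\int b|u|\,db\le\int U\,db+1.6\,[U(0.8)-U(0)]<0.513$ and $\langle c\rangle\le2/\pi$. Therefore $|\Delta q_s^2|<0.44\,a\,|\delta\Gamma_Z|$, or about $0.006$ GeV$^2$ for $\delta\Gamma_Z=2.3$ MeV~\cite{LEP}. According to the first-order formula (\ref{eq:degenerate}), the $p_T$ spectrum alone reaches this level only if a $3\%$ resolution is known to about $0.2\%$ of its value.

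The second effect comes from cuts on measured momenta, which also affect $\phi^*_\eta$~\cite{Banfi}. At leading power a cut $p_T(l)>25$ GeV is a cut on $\theta$, and is already covered. Windows in $q'$ and $z'$ leave a residual dependence on the response. As an example, take $q'<20$ GeV and $|z'|<15$ GeV, and supply the missing tails from the unsmeared prediction. We work to first order in $\sigma^2$ for a centred response. At this order $q'$ and $z'$ remain independent, because $\xi_1-\xi_2$ and $\xi_1+\xi_2$ are uncorrelated.

The error in the mean of a function $O$ is then $-\int_{\rm out}(O-\langle O\rangle_{\rm in})\,\delta P$, where $\delta P$ is the change in the distribution due to smearing. Outside the $q'$ window, $\zeta<0.2874$, so that $|w'-\langle w'\rangle_{\rm in}|<0.19$ and $\int|\delta P|\le\frac12\sigma^2\int S\,d\zeta<0.0164\,\sigma^2$. Outside the $z'$ window, $\int|\delta P|\le2\gamma\sigma^2/(2.5^3\pi)<0.0086\,\sigma^2$, while $|h|\le\int e^{\gamma b}|\omega W|\,db<0.33$ everywhere. Dividing the total by the slope $3/8$ gives $|\Delta q_s^2|<0.024\,\sigma^2$. For central leptons this is twenty times smaller than Eq.~(\ref{eq:degenerate}).

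The exact cancellation does not cover correlated errors of the two leptons, a response that depends on charge or on momentum at fixed direction, or errors in the directions. These assumptions can be checked in the data. At leading power, isotropy implies $\langle e^{ikx'}\rangle=|\chi(k)|^2\langle e^{ikM\psi}\rangle$, which is a second determination of $|\chi|^2$. Collinear photon radiation counts as part of the response, and cancels with it, to the extent that it rescales the two leptons independently. Backgrounds and the QCD uncertainties of the prediction remain as in other methods.

In conclusion, the $p_T/m$ spectrum and the $Z$ line shape are smeared by the same two lepton errors, and their effect cancels exactly in the ratio of Eq.~(\ref{eq:R}). This removes the leading degeneracy between resolution and intrinsic $k_T$, which no choice of bins can do. On the solvable spectrum studied here, the ratio also has a smaller statistical uncertainty than every two-bin $p_T$-ratio and than the unbinned lepton directions.

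The numbers in Table~\ref{tab:eff} are specific to that spectrum and to the $Z$ peak. For another shape, Eqs.~(\ref{eq:bound}) and (\ref{eq:Dbound}) give the corresponding guarantee from the measured distribution and an upper limit on the resolution. A study with full detector simulation and fiducial cuts is the next step towards an extraction of $q_s$ by this method.

\end{document}
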